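\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SOr}{\mathrm{SO}}
\newcommand{\Dir}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title[Geodesic periods of Besse 2-orbifolds]{A short proof that the topology of a Besse 2-orbifold determines its geodesic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lange's theorem that the geodesic periods and the orbifold of geodesics of a Riemannian 2-orbifold with only closed geodesics are determined by its topology. The unit tangent bundle covers the bundle of tangent directions of the orbifold of geodesics. For spindles this covering reduces the theorem to an inclusion of two cyclic groups. For spherical orbifolds, including the projective plane, it gives an equivariant identification with the round model.
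\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold or orbifold is called \emph{Besse} if all its geodesics are closed \cite{Be78}. Berger conjectured that the prime geodesics of a simply connected Besse manifold have equal length. This is known for $S^2$ by Gromoll and Grove \cite{GG81}, and for the higher-dimensional spheres by Radeschi and Wilking \cite{RW17} and Dittmer \cite{Di26}. Pries obtained the same conclusion for $\RP^2$ \cite{Pr09}. On orbifolds different lengths do occur, but in dimension two Lange showed that the metric has no influence on their ratios \cite{La20}. We give a simpler proof of his result.

\begin{thmA}
Two Besse metrics on the same $2$-orbifold have the same geodesic periods up to a common factor. On a Besse surface all prime geodesics have equal length.
\end{thmA}

As in \cite{La20}, periods are counted with multiplicity and are labeled according to whether the geodesic coincides with its own reverse (Section~\ref{sub:orb}). We also recover Lange's description of the orbifold $\Orb_g$ of oriented geodesics and of its quotient by the time reversal $i$. For a finite group $G<\Or(3)$ put
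\[
G^+=G\cap\SOr(3),\qquad G^\times=\{\det(g)g\mid g\in G\},\qquad G^*=\langle G,-1\rangle .
\]

\begin{thmB}
A Besse $2$-orbifold $\Orb$ is a spherical orbifold $S^2/G$, a spindle $S^2(p,q)$ or a half-spindle $D^2(;p,q)$.
\begin{enumerate}
\item If $\Orb\cong S^2/G$, then $\Orb_g\cong S^2/G^\times$ and $\Orb_g/i\cong S^2/G^*$. Up to scaling, the geodesic periods are those of the round metric on $S^2/G$.
\item In the other cases put $m=(p+q)/2$ if $p+q$ is even, and $m=p+q$ if it is odd. Then the following table holds.
\end{enumerate}
\[
\begin{array}{ll|l|l|l}
\Orb & & \Orb_g & \Orb_g/i & \text{periods}\\ \hline
S^2(p,q) & pq\text{ odd} & S^2(m,m) & \RP^2(m) & (\overline m)\\
S^2(p,q) & pq\text{ even} & S^2(m,m) & D^2(m;) & (1_\infty,\overline m)\\
D^2(;p,q) & p,q\text{ odd} & S^2(2,2,m) & D^2(2;m) & (1_\infty,m)\\
D^2(;p,q) & p,q\text{ even} & S^2(2,2,m) & D^2(;2,2,m) & (1_\infty,m)\\
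D^2(;p,q) & p+q\text{ odd} & S^2(2,2,m) & D^2(;2,2,m) & (1_\infty,2,m)
\end{array}
\]
\end{thmB}

Theorem A follows at once, since the only surfaces in this list are $S^2$ and $\RP^2$, and their round metrics have a single period. Every orbifold in the list does carry a Besse metric \cite[Thm.~4.13]{Be78}, \cite[Sec.~2.2]{La20}, but we will not use this.

The proof in \cite{La20} identifies the unit tangent bundle of a spindle as a lens space and classifies the relevant Seifert fibrations on it. It then decides between them by comparing directions of rotation in $S^3$. The projective plane needs a separate argument. The periods of the remaining spherical orbifolds are found group by group, in part by using that Besse metrics on $\RP^2$ have constant curvature. The same classification of Seifert fibrations enters the Hamiltonian version for $S^2$ in \cite{FLS19}.

We replace these steps by one map. The geodesics through a point form a curve in $\Orb_g$. For orientable $\Orb$, the tangent directions of these curves define a covering $D$ from $T^1\Orb$ to the bundle of directions of $\Orb_g$. The map $D$ is not new. LeBrun and Mason use it for projective structures on surfaces whose geodesics are simple and closed, and they find its degree by comparing fundamental groups \cite[Sec.~2]{LM02}. In their setting exceptional geodesics are excluded beforehand by the Jordan curve theorem. A related duality for spindles appears in \cite{LaMe}. Recently Lange has stated the covering and its equivariance for orbifold bases \cite[Sec.~2.2]{La26}, in order to study families of hypersurfaces in manifolds. In dimension two that paper again excludes exceptional members through the classification of Seifert fibrations.

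Our contribution is the observation that $D$ itself determines the exceptional geodesics. For a spindle it yields an inclusion $\Z/(p+q)\subset\Z/2m$, from which $m$ can be read off (Section~\ref{sub:spindle}). For the sphere it is a diffeomorphism that carries any finite group of isometries to a linear one, so all spherical orbifolds are treated at once (Section~\ref{sub:spherical}). The homotopy from a geodesic to its reverse that we use is classical, cf.\ \cite{Be78,LM02}. From \cite{La20} we take the ideas of pairing exceptional geodesics by $i$, of linearizing group actions on $\Orb_g$, and of counting mirror geodesics on half-spindles. No result of these papers on Besse metrics is assumed, apart from Wadsley's theorem.

\section{Preliminaries}

\subsection{Orbifolds and geodesic periods}\label{sub:orb}
All orbifolds are connected and effective. The symbol $F(n_1,\dots;m_1,\dots)$ denotes the $2$-orbifold with underlying surface $F$, cone points of orders $n_j$ and corner reflectors of orders $m_j$. Orders equal to $1$ are allowed and may be deleted. We call the two marked points of $S^2(p,q)$ its \emph{poles}. If $\Sigma$ is an oriented $2$-orbifold, then its local groups act freely on tangent directions. Hence $\Dir\Sigma=(T\Sigma\setminus 0)/\R_{>0}$ is a connected $3$-manifold, and any metric identifies it with $T^1\Sigma$.

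Let $\Orb$ be a Besse $2$-orbifold and let $\phi_t$ be the geodesic flow on $T^1\Orb$. By a \emph{geodesic} we mean an orbit $c$ of this flow, and by its \emph{period} the minimal period of the orbit. This is the length of the corresponding prime closed geodesic as a parametrized curve. The involution $i(v)=-v$ satisfies $i\phi_t=\phi_{-t}i$, so it sends $c$ to a geodesic $\bar c$ with the same period. We call $c$ \emph{self-inverse} if $\bar c=c$. This happens exactly when $i$ fixes a vector of $c$, because $iv=\phi_tv$ implies that $i$ fixes $\phi_{t/2}v$. For orientable $\Orb$ it means that $c$ meets a cone point of even order.

The \emph{geodesic periods} of $\Orb$ are the periods of the pairs $\{c,\bar c\}$, counted with multiplicity and labeled as self-inverse or not. The table uses the notation of \cite{La20}, with the maximal period scaled to $1$. An entry $r>1$ stands for one self-inverse geodesic of period $1/r$, and $\overline r$ for one pair $c\neq\bar c$ of that period. Entries with $r=1$ are to be deleted. All other geodesics have period $1$. A continuum of them is not self-inverse. A continuum of them is self-inverse if $1_\infty$ appears, and none is otherwise.

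\subsection{Classical results}
Besides the slice theorem and the Hopf--Rinow theorem we use four standard facts.

\smallskip
\noindent(F1) \emph{If all orbits of a smooth flow on a connected Riemannian manifold are closed unit speed geodesics, then they have a common period} \cite{Wa75}, \cite[Thm.~7.12]{Be78}. This applies to the geodesic flow of an orientable Besse $2$-orbifold, with the Sasaki metric on $T^1\Orb$.

\smallskip
\noindent(F2) \emph{A compact $2$-orbifold with finite orbifold fundamental group is of the form $S^2/G$ with $G<\Or(3)$ finite, $S^2(p,q)$ or $D^2(;p,q)$. If it is orientable and the group is cyclic, then it is a spindle} \cite[\S2]{Sc83}.

\smallskip
\noindent(F3) \emph{A smooth action of a finite group on a $2$-orbifold with underlying space $S^2$ is topologically conjugate to an orthogonal action. If there are no cone points, it is smoothly conjugate to one.} This is the uniformization theorem applied to an invariant conformal structure.

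\smallskip
\noindent(F4) \emph{A finite group $G<\Or(3)$ is determined up to conjugacy by the isomorphism types of $G$ and $G^+$ and by whether $-1\in G$.} This is read off from the classical list \cite[App.~A, B]{We52}. Isomorphic finite rotation groups are conjugate, which settles the cases $G=G^+$ and $G=G^+\times\{\pm1\}$. Otherwise $G\cong G^\times$ and $G=G^+\cup-(G^\times\setminus G^+)$. The pair $(G^\times,G^+)$ is then conjugate to one of $(C_{2n},C_n)$ with $n\geq1$, $(D_n,C_n)$ or $(D_{2n},D_n)$ with $n\geq2$, or the pair of the octahedral and the tetrahedral group. These pairs are distinguished by the isomorphism types of their members.

\subsection{The topology of Besse $2$-orbifolds}

\begin{lem}\label{lem:compact}
A Besse $2$-orbifold $\Orb$ is compact and has finite orbifold fundamental group. So it is one of the orbifolds listed in \textup{(F2)}.
\end{lem}

\begin{proof}
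Finite covers of Besse orbifolds are Besse, so we may assume that $\Orb$ is orientable. Let $\ell$ be a common period of its geodesics, and let $\tilde\Orb$ be its universal orbifold cover. The time-$\ell$ map of the geodesic flow of $\tilde\Orb$ is a deck transformation of $T^1\tilde\Orb\to T^1\Orb$. It is thus induced by an isometry of $\tilde\Orb$ and commutes with $i$. Therefore $\phi_\ell=i\phi_\ell i=\phi_{-\ell}$ on $T^1\tilde\Orb$, and all geodesics of $\tilde\Orb$ are $2\ell$-periodic. By the Hopf--Rinow theorem \cite[Thm.~2.5.28]{BBI}, $\tilde\Orb$ is complete and bounded, hence compact.
\end{proof}

\begin{lem}\label{lem:pi1}
For $\Sigma=S^2(a,b)$ the group $\pi_1(\Dir\Sigma)$ is cyclic of order $a+b$. The fiber over either pole is a generator, and a regular fiber represents $a$ times the fiber over the pole of order $a$.
\end{lem}

\begin{proof}
An equator divides $\Sigma$ into two disks and $\Dir\Sigma$ into the solid tori $(D^2\times S^1)/\Z_a$ and $(D^2\times S^1)/\Z_b$. Their cores $x,y$ are the fibers over the poles, and a regular fiber $f$ is homotopic to $x^a$ and to $y^b$, respectively. The fundamental group of the common boundary is generated by $f$ and the tangent lift $e$ of the equator, oriented as the boundary of the first disk. In the first solid torus $e$ is represented by $\theta\mapsto(e^{\mathrm i\theta},\mathrm ie^{\mathrm i\theta})$, $0\leq\theta\leq2\pi/a$, and so it shrinks to $x$. Likewise the tangent lift of the reversed equator shrinks to $y$. Rotating its vectors through the angle $\pi$ deforms this lift into $e^{-1}$. Van Kampen's theorem gives $\pi_1(\Dir\Sigma)=\langle x,y\mid x=y^{-1},\ x^a=y^b\rangle\cong\Z/(a+b)$.
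\end{proof}

\subsection{Orbifolds of geodesics}\label{sub:geo}
Let $\hat\Orb$ be an oriented Besse $2$-orbifold, let $M=T^1\hat\Orb$, and let $\ell$ be the least common period of its geodesics. The flow is an effective action of $\R/\ell\Z$ on the closed manifold $M$ with finite stabilizers. Its quotient
\[
B=M/(\R/\ell\Z)=\hat\Orb_g
\]
is a compact $2$-orbifold whose charts are slices to the orbits. It is oriented by $d\alpha$, where $\alpha$ is the Liouville form on $M$. A cone point of order $r$ is a geodesic of period $\ell/r$, called \emph{exceptional}. The other geodesics have period $\ell$ and are called \emph{regular}. Isometries of $\hat\Orb$ preserve $\alpha$, while $i^*\alpha=-\alpha$. So isometries preserve the orientation of $B$, and $i$ reverses it.

Now let $\Orb=\hat\Orb/G$ for a finite group $G$ of isometries. Then $T^1\Orb=M/G$ and $\Orb_g=B/G$. Let $c$ be a geodesic of $\hat\Orb$ and $v\in c$. The times $t$ with $\phi_tv\in Gv$ form a subgroup of $\R$, so
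\begin{equation}\label{eq:period}
\text{the image of $c$ in $\Orb$ has period }\ \frac{\text{period of }c}{\#(Gv\cap c)} .
\end{equation}
This image is self-inverse if and only if $\bar c\in Gc$.

Let $X$ be the generator of the geodesic flow, and let $V$ be the generator of the rotation of the fibers of $M\to\hat\Orb$. By the structure equations of a Riemannian surface, $X$, $V$ and $[X,V]$ are pointwise linearly independent. With $\nu\colon M\to B$ the projection, we can therefore define
\[
D\colon M\to\Dir B,\qquad D(v)=\R_{>0}\,d\nu(V_v).
\]
For an isometry $g$ put $\eps(g)=1$ if it preserves the orientation of $\hat\Orb$, and $\eps(g)=-1$ otherwise. We write $g_B$ and $i_B$ for the maps induced on $B$.

\begin{lem}[cf.\ {\cite{LM02,La26}}]\label{lem:cover}
The map $D$ is a finite covering. The preimage of the fiber of $\Dir B$ over a point $c\in B$ is the single orbit $c$. Moreover,
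\begin{equation}\label{eq:equiv}
D\circ i=di_B\circ D\qquad\text{and}\qquad D\circ g=\eps(g)\,dg_B\circ D
\end{equation}
for every isometry $g$ of $\hat\Orb$.
\end{lem}

\begin{proof}
Let $U$ be a slice. In the local coordinates $(u,t)\mapsto\phi_t(u)$ on $M$, the map $D$ lifts to the map $U\times\R\to\Dir U$ given by $(u,t)\mapsto(u,\R_{>0}\,w(u,t))$. Here $w(u,t)$ is the projection of $(\phi_t^*V)_u$ to $T_uU$ along $X$. The derivative $\partial_tw$ is the projection of $(\phi_t^*[X,V])_u$. Since $\phi_t^*X=X$, it is linearly independent of $w$. Thus the direction of $w$ turns with nonzero speed, and $D$ is a local diffeomorphism. As $M$ is compact and $\Dir B$ is connected, $D$ is a finite covering. The second claim holds because $D$ is a lift of $\nu$. Finally, \eqref{eq:equiv} follows from $i_*V=V$ and $g_*V=\eps(g)V$.
\end{proof}

\section{Proof of the main result}

By Lemma~\ref{lem:compact} there are three cases to consider in Theorem B. We keep the notation of Section~\ref{sub:geo}.

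\subsection{Spindle orbifolds}\label{sub:spindle}
Let $\hat\Orb\cong S^2(p,q)$, with $p,q\geq1$ arbitrary, and put $n=p+q$. By Lemma~\ref{lem:pi1} we have $\pi_1(M)\cong\Z/n$. We write this group additively and orient geodesics by the flow.

\begin{prp}\label{prp:spindle}
We have $B\cong S^2(m,m)$, with $m$ as in Theorem B. If $m>1$, then $i$ interchanges the two exceptional geodesics, and each of them generates $\pi_1(M)$.
\end{prp}

\begin{proof}
The orbifold fundamental group of $B$ is a quotient of $\pi_1(M)$, since the fibers of $\nu$ are connected \cite[Lem.~3.2]{Sc83}. So $B\cong S^2(a,b)$ for some $a,b\geq1$, by (F2). Let $k$ be the number of sheets of $D$. Then $D$ embeds $\pi_1(M)\cong\Z/n$ as the subgroup of index $k$ in $\pi_1(\Dir B)\cong\Z/(a+b)$, and
\[
a+b=kn .
\]

Let $c$ be an exceptional geodesic. It covers the fiber over a pole of $B$ exactly $k$ times, and this fiber generates $\pi_1(\Dir B)$. Hence $[c]$ generates $\pi_1(M)$. The map $i$ reverses the flow, and it is homotopic to the identity through rotations of the fibers of $M\to\hat\Orb$. Thus $[\bar c]=-[c]$. If $c$ were self-inverse, we would get $n=2$. But then $\hat\Orb$ is a smooth sphere and has no self-inverse geodesics. So exceptional geodesics come in pairs $c\neq\bar c$ of the same order, and $a=b$.

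A regular fiber of $\Dir B$ now represents the element $a\in\Z/2a$, which has order two. Its preimage under $D$ is connected, so this element permutes the $k$ sheets transitively. Hence $k\leq 2$. If $k=1$, then $n=2a$ is even. If $k=2$, then $a$ lies outside the subgroup of index two in $\Z/2a$, and so $n=a$ is odd. In both cases $a=m$.
\end{proof}

For $p=q=1$ this is the theorem of Gromoll and Grove that all periods agree.

By (F3), $i$ acts on the sphere underlying $B$ as the antipodal map or as a reflection. It has a fixed point exactly when $\hat\Orb$ has a cone point of even order, that is, when $pq$ is even. So $B/i\cong\RP^2(m)$ for odd $pq$, and $B/i\cong D^2(m;)$ for even $pq$. This proves the first two rows of the table.

\subsection{Half-spindle orbifolds}
Let $\Orb\cong D^2(;p,q)$. Then $\Orb=\hat\Orb/s$, where $\hat\Orb\cong S^2(p,q)$ and $s$ is the isometric reflection in a circle through both poles, which we call the \emph{mirror}.

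The reflection $s$ reverses the fiber over a pole of $\hat\Orb$, so it acts on $\pi_1(M)\cong\Z/n$ as $-1$. If $m>1$, then $n>2$, and $s$ fixes no generator. By Proposition~\ref{prp:spindle} it interchanges the two exceptional geodesics. Their common image in $\Orb$ is then self-inverse and has period $\ell/m$. If $m=1$, then $\hat\Orb$ is smooth, and $s$ sends a geodesic $c$ perpendicular to the mirror to $\bar c\neq c$. In either case $s_B$ is nontrivial and preserves the orientation. By (F3) it is a half-turn, and its two fixed points $c_1,c_2$ are regular. Hence $\Orb_g\cong S^2(2,2,m)$.

Since $s$ commutes with the flow, it acts on $c_j$ either trivially or as the time shift by $\ell/2$. It acts trivially precisely when $c_j$ runs along the mirror. By \eqref{eq:period}, the image of $c_j$ in $\Orb$ has period $\ell$ in the first case and $\ell/2$ in the second. All other regular geodesics keep the period $\ell$.

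A geodesic along the mirror passes through a pole of odd order and turns back at a pole of even order. This leaves three possibilities.
\begin{itemize}
\item If $p$ and $q$ are odd, there are two such geodesics, which go around the mirror in opposite directions. They are $c_1$ and $c_2$, and $i$ interchanges them.
\item If $p$ and $q$ are even, there are again two, one on each arc between the poles. They are $c_1$ and $c_2$, and both are self-inverse.
\item If $p+q$ is odd, there is only one, say $c_1$. It is self-inverse, and hence so is $c_2$, as $i$ commutes with $s$. The image of $c_2$ has period $\ell/2$.
\end{itemize}
Finally, geodesics perpendicular to the mirror become self-inverse in $\Orb$. So $i$ has fixed points on $\Orb_g$ and acts on it as a reflection. We have just determined which cone points it fixes, and the last three rows of the table follow.

\subsection{Spherical orbifolds}\label{sub:spherical}
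Let $\Orb\cong S^2/G$, and let $\hat\Orb$ be $S^2$ with the lifted $G$-invariant Besse metric. By Proposition~\ref{prp:spindle}, $B$ is a smooth sphere and every geodesic of $\hat\Orb$ has period $\ell$. Both $M$ and $\Dir B$ have fundamental group $\Z/2$, so $D$ is a diffeomorphism.

By (F3) we may identify $B$ with the unit sphere in $\R^3$ in such a way that $G\times\langle i\rangle$ acts orthogonally. Then $G$ acts through a homomorphism $\rho\colon G\to\SOr(3)$. The involution $i_B$ has no fixed points, so it equals $-1$. Write the points of $\Dir B$ as orthonormal pairs $(b,w)$, with base point $b$. By \eqref{eq:equiv}, the diffeomorphism $D$ transports the actions of $i$ and of $g\in G$ to
\[
i(b,w)=(-b,-w),\qquad g(b,w)=\bigl(\rho(g)b,\ \det(g)\rho(g)w\bigr).
\]

Now regard $w$ as a unit tangent vector of the round sphere $S^2_0$ at the point $w\times b$. That is, compose $D$ with $(b,w)\mapsto(w\times b,w)$. We obtain a diffeomorphism
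\[
\Phi\colon M\to T^1S^2_0
\]
that maps the orbit $b\in B$ onto the tangent lift of the oriented great circle with normal $b$. The formulas above become
\begin{equation}\label{eq:Phi}
\Phi\circ i=i\circ\Phi,\qquad \Phi\circ g=\rho'(g)\circ\Phi,\qquad\text{where }\rho'(g)=\det(g)\rho(g)\in\Or(3).
\end{equation}

We claim that $G'=\rho'(G)$ is conjugate to $G$. The homomorphism $\rho'$ preserves determinants, and it is injective because $G$ acts faithfully on $M$. So $G'\cong G$ and $(G')^+\cong G^+$. The orientation-reversing involutions in $\Or(3)$ are the reflections and $-1$, and among them only $-1$ fixes no tangent direction of $S^2$. By \eqref{eq:Phi} we therefore have $\rho'(g)=-1$ if and only if $g=-1$. The claim follows from (F4).

The map $\Phi$ preserves the numbers $\#(Gv\cap c)$ in \eqref{eq:period} and the condition $\bar c\in Gc$. Hence, up to the factor $\ell/2\pi$, the labeled geodesic periods of $\Orb$ are those of $S^2_0/G'$, which is isometric to $S^2_0/G$. Moreover, $\rho(G)=(G')^\times$ is conjugate to $G^\times$, and $\langle G^\times,-1\rangle=G^*$. Thus
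\[
\Orb_g=B/\rho(G)\cong S^2/G^\times,\qquad \Orb_g/i\cong S^2/G^* .
\]
This completes the proof of Theorem B, and with it that of Theorem A. \qed

\begin{rem}
The periods in the spherical case are explicit. Let $r$ be the order of the stabilizer of $b\in S^2$ in $G^\times$. By \eqref{eq:period}, the image in $S^2_0/G$ of the great circle with normal $b$ has $2/r$ times the maximal period if the reflection in $b^\perp$ belongs to $G$, and $1/r$ times the maximal period otherwise. It is self-inverse if and only if $-b\in G^\times b$. This one rule gives the spherical entries of \cite[Table~1]{La20}. For $G=\{\pm1\}$ it gives the equality of periods on $\RP^2$ due to Pries.
\end{rem}

\end{document}
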